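\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\spl}{\mathsf{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\demo}{\hfill$\dashv$}

\title{Superpatterns of Length $(1/4+o(1))k^2$\\ Based on Alternating Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation is a $k$-superpattern if it contains every permutation of length $k$ as a pattern.
The shortest published constructions have length $(1/2+o(1))k^2$.
Eriksson, Eriksson, Linusson and W\"astlund conjectured this to be optimal, and Hunter has announced an improvement of the constant to $15/32$.
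We prove that there are $k$-superpatterns of length $(1/4+o(1))k^2$.
This is the length that Alon's conjecture on random permutations would give.
Our superpattern is a grid with about $k/2$ columns and $k/2$ rows, each consisting of two monotone runs.
\end{abstract}

\section{Introduction}

In 1999, Arratia~\cite{Arratia} asked how long a permutation has to be in order to contain all patterns of a given length.
Containment has its usual meaning here.
The permutation $25314$ contains the pattern $231$, because the entries of its subsequence $251$ are in the same relative order.
In fact, $25314$ contains all six patterns of length three, which no shorter permutation does.
A permutation containing all patterns of length $k$ is called a \emph{$k$-superpattern}.
We are concerned with the following problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textsc{Shortest Superpattern}\smallskip\\
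\begin{tabular}{rp{0.7\textwidth}}
\textit{Given:} & A positive integer $k$.\\
\textit{Question:} & What is the least length $\spl(k)$ of a $k$-superpattern?
\end{tabular}}}
\end{center}

Arratia observed that $(e^{-2}-o(1))k^2\le\spl(k)\le k^2$.
Eriksson, Eriksson, Linusson and W\"astlund~\cite{EELW} conjectured that $\spl(k)=(1/2+o(1))k^2$, and Miller~\cite{Miller} proved the corresponding upper bound.
Alon conjectured that a random permutation of length $(1/4+\eps)k^2$ is a $k$-superpattern with high probability (see~\cite{Arratia,HK}).
However, no construction of any kind, random or not, has come close to that length.

Our set-up resembles that of the alternating run algorithm of Bruner and Lackner~\cite{BL}.
They first fix a \emph{matching function}, which assigns the parts of the pattern to stretches of monotone runs in the text.
After that, being a matching is a condition on neighbouring elements only, and it is best to choose small candidates.
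They use this to decide containment in a given text.
We borrow their term for a similar assignment into a text that we design.

\paragraph*{Contributions.}
\begin{itemize}
\item We prove that $\spl(k)\le(1/4+o(1))k^2$. This halves the best published upper bound and disproves the conjecture of Eriksson et al.
\item Consequently, superpatterns of the length predicted by Alon's conjecture exist. We make no claim about random permutations, and we do not determine the asymptotics of $\spl(k)$.
\item The main new tool is a way of moving concentrated parts of a pattern into a prescribed sparse part of the text, at almost no loss of space. It works by trading spare columns for spare rows on many scales.
\end{itemize}

\paragraph*{Related work.}
Eriksson et al.~\cite{EELW} obtained the upper bound $(2/3+o(1))k^2$ from tilted grids and chessboard patterns.
Miller's bound is $(k^2+k)/2$, and Engen and Vatter~\cite{EV} lowered it to $\lceil(k^2+1)/2\rceil$.
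Hunter~\cite{Hunter} showed that the constant $1/2$ is optimal for words on $(1+o(1))k$ letters.
In the same paper he announced the bound $\spl(k)\le\frac{15}{32}k^2+\bigO(k)$, which would already refute the conjecture of Eriksson et al.
Chroman, Kwan and Singhal~\cite{CKS} proved that $\spl(k)\ge1.000076\,k^2/e^2$ for large $k$.
He and Kwan~\cite{HK} showed that a random permutation of length $2000k^2\log\log k$ is a $k$-superpattern with high probability.
Superpatterns for restricted classes arise in graph drawing~\cite{BCDE,Gordon}.

Several ingredients of our proof have precedents.
The order inside our rows and columns is that of Miller's zigzag word, and reversing comparisons by a small shift is also her idea.
He and Kwan try many vertical shifts of one pattern, as do Cibulka and Kyn\v{c}l~\cite{CK} in another context.
He and Kwan also split the pattern into a structured and a quasirandom part, although their splitting differs from ours.
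The description of matchings by neighbours in position and in value also appears in~\cite{BKM}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prel} collects definitions and tools.
Section~\ref{sec:main} contains the construction.
We introduce matching functions in Section~\ref{sub:mf}, describe the text in Section~\ref{sub:text}, and describe how a pattern is matched in Section~\ref{sub:proc}.
The proofs are given in Section~\ref{sub:correct}, and the length of the text is computed in Section~\ref{sub:length}.
Open questions follow in Section~\ref{sec:future}.

\section{Preliminaries}\label{sec:prel}

\subsection{Permutations}

We write $[n]=\{1,\dots,n\}$.
The \emph{elements} of a permutation $P$ of $[k]$ are the pairs $(i,P(i))$, where $i$ is the \emph{position} and $P(i)$ the \emph{value}.
The words left and right refer to positions, and the words lower and higher refer to values.
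A \emph{matching} of the pattern $P$ into a text $T$ is an injective map from the elements of $P$ to those of $T$ that preserves both orders.

An \emph{$\ell$-interval} is a set of the form $\{i\ell+1,\dots,(i+1)\ell\}$ with $i$ an integer.
We identify an interval of positions or of values with the set of its elements in $P$.
An \emph{$\ell$-box} is the product of an $\ell$-interval of positions and an $\ell$-interval of values.
It contains at most $\ell$ elements of $P$.

\subsection{Tools}

Besides Hall's marriage theorem we need two standard results.

\begin{theorem}[McDiarmid~\cite{McD}]\label{thm:mcd}
Let $Z$ be a function of $n$ independent random variables that changes by at most $c$ when one variable is changed. Then $\Pr(|Z-\E Z|>t)\le2\exp(-2t^2/(nc^2))$ for all $t>0$.
\end{theorem}

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{thm:bf}
If every column of a real matrix $A$ has $\ell_1$-norm at most $t$, then some vector $\xi$ with entries $\pm1$ satisfies $\|A\xi\|_\infty\le2t$.
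\end{theorem}

\paragraph*{Notation.}
A small number $\eps>0$ is fixed throughout, and $k$ tends to infinity.
Constants, including those hidden in $\bigO$, $\Omega$ and $o$, may depend on $\eps$ but not on $P$.
Elements of $P$ are denoted by $e$, $e'$ and $f$.

\section{The construction}\label{sec:main}

The proof has two parts.
In the first we build a text on a grid in which every point carries a sign.
Most cells of the grid contain one point, and a few \emph{double} cells contain a point of each sign.
In the second part we look for a matching function for a given pattern.
Where the pattern is spread out, the signs it meets behave like fair coins, so that only every second element needs a new column or a new row.
The remaining elements are moved into double cells, where we can choose their signs ourselves.

\begin{theorem}\label{thm:main}
There are $k$-superpatterns of length $(1/4+o(1))k^2$.
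\end{theorem}

\begin{corollary}
The conjecture $\spl(k)=(1/2+o(1))k^2$ is false.
\end{corollary}

\subsection{Matching functions}\label{sub:mf}

\begin{definition}\label{def:grid}
A \emph{signed grid} is a finite set $T$ of points $(x,y,\xi)\in\mathbb Z^2\times\{+1,-1\}$. We call $x$ the \emph{column}, $y$ the \emph{row} and $\xi$ the \emph{sign} of the point.
\begin{itemize}
\item From left to right, the points are ordered by column. Inside a column, the positive points come first, by increasing $y$. The negative points follow, by decreasing $y$.
\item From bottom to top, the points are ordered by row. Inside a row, the negative points come first, by increasing $x$. The positive points follow, by decreasing $x$.
\end{itemize}
These two orders define a permutation of length $|T|$, which we also denote by $T$.
\end{definition}

Thus every column is a run up followed by a run down in $T$, and every row has the same shape in the inverse of $T$.
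A matching function tells us to which of these runs an element is sent.

\begin{definition}
A \emph{matching function} assigns to each element $e$ of $P$ a point $F(e)=(C(e),R(e),\xi_e)$ of $T$, where $C$ is weakly increasing in the position and $R$ is weakly increasing in the value.
\begin{itemize}
\item Two elements with consecutive positions form a \emph{column break} if the lower one is on the left and negative, or on the right and positive.
\item Two elements with consecutive values form a \emph{row break} if the left one is lower and positive, or higher and negative.
\end{itemize}
\end{definition}

The next lemma plays the role of the local characterization of compatible matchings in~\cite{BL}.
Like all lemmas of this section, it is proven in Section~\ref{sub:correct}.

\begin{lemma}\label{lem:local}
Let $F$ be a matching function. If $C$ strictly increases across every column break and $R$ strictly increases across every row break, then $F$ is a matching of $P$ into $T$.
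\end{lemma}

Breaks depend linearly on the signs.
Charge each column break to its lower element.
Let $a_e=1$ if, among the neighbours of $e$ in position, only the left one is higher than $e$. Let $a_e=-1$ if only the right one is higher, and $a_e=0$ otherwise.
If $e$ has $n_e$ higher neighbours, then $(n_e+a_e\xi_e)/2$ column breaks are charged to $e$.
For an interval $I$ of positions we have $\sum_{e\in I}n_e\le|I|+1$, and so
\begin{equation}\label{eq:breaks}
\text{the number of column breaks inside $I$ is at most }\ \frac12+\sum_{e\in I}\frac{1+a_e\xi_e}{2}.
\end{equation}
In the same way we charge each row break to its left element.
This gives numbers $b_e\in\{-1,0,1\}$, depending only on $P$, such that \eqref{eq:breaks} holds for row breaks and intervals of values with $b_e$ in place of $a_e$.

\begin{example}\label{ex:run}
Suppose that all signs are positive.
The pattern $2413$ has one column break, between $4$ and $1$, and one row break, between $2$ and $3$. It therefore fits into a $2\times2$ grid.
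The identity of length $k$ has no column break but $k-1$ row breaks.
With negative signs it has $k-1$ column breaks and no row break.
To fit into about $k/2$ columns and rows, it must receive each sign about equally often.\demo
\end{example}

The difficulty is that the text dictates the sign at each location, while the signs determine the locations.

\subsection{Description of the text}\label{sub:text}

Let $V\ge64$ be a power of two and $\eps=1/V$. Put
\[
G=V^2,\qquad\alpha=\eps^{10},\qquad\beta=\eps^{22},\qquad K=V^{102}.
\]
Lemma~\ref{lem:reach} below provides a power of two $\Gamma\ge2$ that depends only on $V$. With it we put
\[
L=K\Gamma^G,\qquad\Delta=\frac{\beta^4\eps K}{4L},\qquad J=\frac{G^4V}{\Delta},\qquad B=VJG.
\]
All these numbers are constants and are powers of two. Note that $\Delta\le1$ and
\begin{equation}\label{eq:const}
9GJ/L=36\eps^2\le\eps,\qquad \eps^{11}\Delta=\eps^2/J.
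\end{equation}

Let $\lambda_J$ be a power of two between $\log^2k$ and $4\log^2k$, and let $\lambda_{j-1}=\lambda_j^{20}$ for $j\in[J]$.
Increasing $k$ by $o(k)$, we may assume that $B\lambda_0$ divides $k$.
There are $J$ \emph{levels}, from the coarsest level $1$ to the finest level $J$. Level $j$ has the \emph{scales}
\[
\ell_{j,g}=\lambda_j\Gamma^g\qquad(g\in[G]).
\]
We also need $U_j=8V\ell_{j,G}$ and $W_j=16V^2LJ\,\ell_{j,G}$. Both are constant multiples of $\lambda_j$.

The text has $\lceil(\frac12+15\eps)k\rceil$ rows.
Its columns form $B+JG$ consecutive \emph{panels} of $\lceil(\frac12+13\eps)k/B\rceil$ columns each.
Rows and columns are numbered from $0$.
Each panel has a \emph{type} $(j,g)\in[J]\times[G]$, and consecutive panels run cyclically through all types.

For every type we fix a sequence $\sigma_{j,g}$ of signs and a sequence $\theta_{j,g}$ of residues modulo $L$.
In a panel of type $(j,g)$, with $h=\eps\ell_{j,g}$, the cell $(x,y)$ contains the point with sign
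\begin{equation}\label{eq:sign}
(-1)^{\lfloor x/h\rfloor}\,\sigma_{j,g}(\lfloor y/h\rfloor).
\end{equation}
For every scale $s=\ell_{j,g}$ we also divide the whole plane into \emph{tiles} of side $8Vs$.
The tile with coordinates $(n',n)$ is \emph{marked} if $n'\equiv\theta_{j,g}(n)\pmod L$.
A cell $(x,y)$ is \emph{double}, that is, it contains both points, in the following cases.
\begin{enumerate}[label=(D\arabic*)]
\item One of $x$ and $y$ is divisible by $V$.
\item One of $x$ and $y$ is within distance $\eps h$ of a multiple of $h$, where $h$ belongs to the panel of the cell.
\item For some scale, the cell lies in a marked tile or in one of its eight neighbours.
\end{enumerate}

It remains to choose the sequences.
Let the \emph{letter} $\omega_j(n)$ be the list of all entries of the sequences $\sigma_{j,g}$ and $\theta_{j,g}$, $g\in[G]$, that concern the rows $nU_j,\dots,(n+1)U_j-1$.
Letters come from an alphabet of constant size.
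Let $N$ be the constant $3W_j/\lambda_j$.

\begin{lemma}\label{lem:letters}
The sequences can be chosen so that the following holds for all $j\in[J]$, all $d\le N$ and all distinct $n_1,\dots,n_d\in\{0,\dots,k\}$.
If $t$ is uniform in $\{0,\dots,\lambda_j-1\}$, then $(\omega_j(n_1+t),\dots,\omega_j(n_d+t))$ has total variation distance at most $\lambda_j^{-1/8}$ from the uniform distribution.
\end{lemma}

We fix such a choice. This completes the text $T$, which does not depend on any pattern.

\subsection{Description of the matching procedure}\label{sub:proc}

Fix a pattern $P$ of length $k$.
We first work with real coordinates, refine them level by level, and round them at the very end.

A \emph{plan} gives every element $e$ a provisional sign $\xi_e\in\{-1,0,1\}$, as well as
\begin{align*}
\text{a \emph{width} }&\quad\tfrac12(1+a_e\xi_e)+\text{horizontal margin}+\text{horizontal reserve},\\
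\text{a \emph{height} }&\quad\tfrac12(1+b_e\xi_e)+\text{vertical margin}+\text{vertical reserve}.
\end{align*}
On the horizontal axis it places non-overlapping intervals with these widths, in order of position and possibly with gaps.
On the vertical axis it does the same with the heights, in order of value.
The starting points of the two intervals of $e$ form its \emph{location} $(X(e),Y(e))$.
The \emph{extent} of an interval of positions or values is the part of the axis that its elements span.

Elements can be in the following states.
\begin{itemize}
\item A \emph{waiting} element has $\xi_e=0$ and will later become \emph{signed}, which means $\xi_e\neq0$.
\item An \emph{active} element has horizontal reserve $u_e+z_e$ and vertical reserve $v_e$. Between two levels these numbers satisfy
\begin{equation}\label{eq:active}
u_ev_e\ge\eps^2,\qquad z_e\ge\eps,\qquad u_e,v_e,z_e<V.
\end{equation}
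\item A \emph{caught} element has been moved into a region of the form (D3).
\item A \emph{column-assisted} element has horizontal reserve at least $V$ and will be put into a column divisible by $V$. A signed element may also be column-assisted. \emph{Row-assisted} elements are defined analogously.
\end{itemize}

\paragraph*{The initial plan.}
We choose an offset $t_0\in\{0,\dots,JG-1\}$ and assign the $i$-th $(k/B)$-interval of positions to the $(i+t_0)$-th panel.
The \emph{type} of an element is the type of its panel.
We also declare each level to be either a \emph{catching} level or a \emph{signing} level.
For every catching level $j$ we choose two of its scales.

An element is \emph{heavy at scale $\ell$} if its $\ell$-box contains at least $\alpha\ell$ elements of $P$.
A level is \emph{suitable} for $e$ if it is a catching level and $e$ is heavy at both of its chosen scales.
An element $e$ of type $(j,g)$ is an \emph{exception} if
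\begin{itemize}
\item $j$ is a catching level, or
\item $e$ is heavy at scale $\ell_{j,g}$ and fewer than $V/\Delta$ of the levels $1,\dots,j-1$ are suitable for $e$.
\end{itemize}

\begin{lemma}\label{lem:exceptions}
These choices can be made so that there are at most $3\eps^2k$ exceptions.
\end{lemma}

Initially all provisional signs are $0$ and all margins are $10\eps$.
Exceptions are row-assisted, with vertical reserve $V$.
Any other element of type $(j,g)$ is active with $u_e=v_e=z_e=\eps$ if it is heavy at scale $\ell_{j,g}$, and is waiting otherwise.
All remaining reserves are $0$.
Each $(k/B)$-interval is laid out without gaps from the left end of its panel, and the values are laid out without gaps from $0$.
Every such interval has width at most $(\frac12+12\eps)k/B$, and the total height is at most $(\frac12+14\eps)k$.

\paragraph*{The frame of a level.}
We now process the levels $j=1,\dots,J$. We omit the index $j$ from $\lambda_j$, $U_j$ and $W_j$.
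A \emph{band} is a $\lambda^3$-interval of values and a \emph{segment} is a $\lambda^{15}$-interval of positions.
All choices that are not declared random are made by fixed rules.

Every level begins with a vertical shift.
We decrease all vertical margins by $\eps/J$, which shortens each band by $\eps\lambda^3/J$.
A band whose extent began at $Y_0$ is laid out without gaps from $U(\lceil Y_0/U\rceil+t)$.
Here $t\in\{0,\dots,\lambda-1\}$ is uniformly random and independent for different bands.
Since $U\lambda=\bigO(\lambda^2)$, the band stays inside its old extent.

The level then changes the widths and inserts gaps in certain segments.
Each of these segments is laid out from its old left end.
The level \emph{succeeds} if none of them becomes longer than it was. Unused space remains as a gap.

\paragraph*{Catching levels.}
Let $s$ and $Ms$ be the two chosen scales, so that $\Gamma\le M\le\Gamma^G$. Tiles are those of scale $s$.
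Horizontally, this level changes only the panels of types $(j',g)$ with $j'>j$.

Call a set $A$ of active elements in an $Ms$-box \emph{solid} if $|A|\ge\beta Ms$ and every $s$-box meeting $A$ contains at least $\beta s$ elements of $A$.
We call these $s$-boxes the \emph{pieces} of $A$.
The \emph{corner} of a piece is the point formed by the starting points of the extents of its two $s$-intervals.

Suppose that all elements of $A$ have the same numbers $u_e=u$ and $v_e=v$.
A \emph{trade} is given by two disjoint $n$-element subsets $A_1,A_2$ of $A$ and a real number $d$ with $|d|\le n/2$.
Put $\gamma_e=d/n$ on $A_1$ and $\gamma_e=-d/n$ on $A_2$, and replace
\[
v_e\ \text{ by }\ v(1+\gamma_e),\qquad u_e\ \text{ by }\ u(1-\gamma_e+2\gamma_e^2).
\]
The product $u_ev_e$ is multiplied by $1+\gamma_e^2+2\gamma_e^3\ge1$.
The total height does not change.
The total width grows by $4ud^2/n$, and we call this amount the \emph{cost} of the trade.

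\begin{example}\label{ex:trade}
Let $P$ be the identity, as in Example~\ref{ex:run}. Take $A_1$ to the lower left of some piece and $A_2$ to its upper right.
The trade moves the piece by about $(-ud,vd)$, that is, away from the diagonal.
For fixed $d$, its cost tends to $0$ as $n$ grows.

One reserve alone would not be enough, since an element that gives up columns at every level would run out of them.
With two reserves, such an element gains rows instead and eventually becomes row-assisted.\demo
\end{example}

The following lemma says that cheap trades always reach many tiles.

\begin{lemma}\label{lem:reach}
There is a power of two $\Gamma\ge2$, depending only on $V$, with the following property.
Let $A$ be a solid set in an $Ms$-box with $M\ge\Gamma$, whose elements share the same $u$ and $v$ with $uv\ge\eps^2$ and $u,v<V$.
Suppose that the two $Ms$-intervals of the box are laid out without gaps, and that their widths and heights lie in $[\eps,4V]$ before and after any trade.
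Then there is a set $S$ of $KM$ tiles such that:
\begin{enumerate}[label=(\alph*)]
\item For each tile in $S$, some trade of cost at most $\beta\eps s/2$ moves the corner of some piece to within distance $s$ of this tile.
\item The tiles in $S$ lie inside the vertical extent of the box and in at most $M+3$ consecutive columns of tiles.
\end{enumerate}
\end{lemma}

An active element is \emph{eligible} if the current level is suitable for it.
A $W$-interval of positions is \emph{busy} if it contains at least $\eps^{11}W$ eligible elements.

\begin{lemma}\label{lem:select}
One can select at least $\beta^3W/(Ms)$ boxes of side $Ms$ in every busy interval so that each selected box contains a solid set of eligible elements, and no two selected boxes share their positions or their values.
\end{lemma}

The catching level consists of four steps. The first two do not depend on the random shifts.
\begin{enumerate}[label=(C\arabic*)]
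\item Decrease the horizontal margins in the affected panels by $2\eps/J$. Increase $z_e$ by $\Delta$ for every eligible element.
\item Select boxes as in Lemma~\ref{lem:select}. In the solid set of each box, replace all $u_e$ by their average and all $v_e$ by their average. By the Cauchy--Schwarz inequality, $u_ev_e\ge\eps^2$ still holds.
\item Lay out the $W$-intervals of positions from left to right, starting each at the next multiple of $8VsL$. On arriving at a selected box, take the set $S$ from Lemma~\ref{lem:reach}. If a tile of $S$ is marked, perform the corresponding trade. The elements of the solid set in the moved piece become caught, and $z_e$ is removed from their reserves.
\item An active element with $u_e\ge V$ or $z_e\ge V$ becomes column-assisted. Any other active element with $v_e\ge V$ becomes row-assisted. Assisted elements keep their reserves.
\end{enumerate}

\begin{lemma}\label{lem:catch}
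Apart from the decrease of the margins, a catching level makes each $W$-interval of positions grow by at most $\eps W/J$ in expectation, including the gap before it.
\end{lemma}

\paragraph*{Signing levels.}
Horizontally, a signing level $j$ changes only the panels of types $(j,g)$.
For such a type we write $\ell=\ell_{j,g}$, $h=\eps\ell$ and $w=\eps h/16$.
\begin{enumerate}[label=(S\arabic*)]
\item Decrease the horizontal margins in these panels by $4\eps$. For each $\ell$-interval of positions, toss a fair coin to decide whether it starts at a coordinate congruent to $0$ or to $h$ modulo $2h$. This requires a gap of at most $2h$ and determines $X(e)$ modulo $2h$ for all its elements.
\item For $g=G,G-1,\dots,1$ do the following.
Give each waiting element $e$ of type $(j,g)$ its \emph{natural sign}, which is the value of \eqref{eq:sign} at the current location of $e$.
In each $W$-interval of values, cut these elements in order of value into \emph{bunches} of size $w$ and a remainder of smaller size.
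\begin{itemize}
\item If $|\sum b_e\xi_e|>\eps w$ in a bunch, change its signs so that this sum has absolute value at most $1$. The elements of this bunch are called \emph{repaired}.
\item Add $b_e\xi_e/2$ to the height of every newly signed element.
\item Subtract the total added to a bunch evenly from the vertical margins of that bunch. Subtract the total added to the remainder evenly from the vertical margins of the whole $W$-interval.
\end{itemize}
\item A $w$-interval of positions is \emph{bad} if it has more than $\eps^2w$ repaired elements, or if its natural signs satisfy $|\sum a_e\xi_e|>\eps w$. Add $a_e\xi_e/2$ to the width of every newly signed element.
\begin{itemize}
\item In an interval that is not bad, the repaired elements become column-assisted with reserve $V$. Subtract the total added to the interval evenly from its horizontal margins.
\item In a bad interval, all signed elements become column-assisted with reserve $V$. The interval grows by at most $(V+\frac12)w\le2h$. Append a gap so that it grows by exactly $2h$.
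\end{itemize}
\end{enumerate}
Step (S2) preserves the extent of every $W$-interval of values.
Step (S3) preserves the starting point of every $w$-interval of positions modulo $2h$.

\begin{lemma}\label{lem:signing}
Apart from the decrease of the margins in (S1), a signing level makes each $\ell$-interval of positions grow by at most $3\eps\ell$ in expectation, including gaps.
\end{lemma}

\paragraph*{Rounding.}
We shall see that every level succeeds with probability $1-o(1)$.
After the last level, we choose the missing signs and take the smallest admissible columns and rows.

\begin{lemma}\label{lem:round}
If all levels succeed, then there is a matching function satisfying the conditions of Lemma~\ref{lem:local}.
\end{lemma}

\subsection{Correctness}\label{sub:correct}

We begin with the lemmas that do not concern plans.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Order the elements of $P$ by listing the positive ones by increasing value and then the negative ones by decreasing value.
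Two elements with consecutive positions form no column break exactly if the left one comes first in this order.
Hence the elements of one column, read from left to right, are positive elements with increasing values followed by negative elements with decreasing values.
Likewise, the elements of one row, read from bottom to top, are negative elements with increasing positions followed by positive elements with decreasing positions.

So two positive elements form an increasing pair if they share a column, and a decreasing pair if they share a row.
For negative elements it is the other way round.
Thus two elements of equal sign never share both.
In a column, elements of equal sign therefore have distinct rows, and these rows are ordered like their values.
By Definition~\ref{def:grid}, $F$ preserves the left-to-right order inside each column. Between columns it does so because $C$ is weakly increasing.
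The same argument applies to the bottom-to-top order.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:letters}]
Choose all entries independently and uniformly.
Fix $j$, the indices $n_1,\dots,n_d$ and a set $E$ of $d$-tuples of letters.
Consider the fraction of all $t$ for which the shifted tuple lies in $E$.
Its expectation is the uniform measure of $E$.
It depends on at most $N\lambda_j$ letters and changes by at most $N/\lambda_j$ when one letter is changed.
By Theorem~\ref{thm:mcd}, it deviates by more than $\lambda_j^{-1/8}$ with probability at most $2\exp(-2\lambda_j^{3/4}/N^3)$.
There are only $k^{\bigO(1)}$ cases and $\lambda_j^{3/4}\ge\log^{3/2}k$, so a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exceptions}]
Choose $t_0$ uniformly.
Independently, make each level a catching level with probability $1/G$, and choose its pair of scales uniformly.
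Fix an element $e$. Its type $(j,g)$ is uniform and independent of the choices for the levels.

Level $j$ is a catching level with probability $1/G$.
The probability that $\ell_{j,g}$ is the only scale of level $j$ at which $e$ is heavy is at most $1/G$.

Now consider the levels at which $e$ is heavy at two or more scales.
Each of them is suitable for $e$ with probability at least $G^{-3}$, independently.
So the expected number of such levels that are preceded by fewer than $V/\Delta$ suitable levels is at most $G^3V/\Delta=J/G$.
The level $j$ is one of them with probability at most $1/G$.

Altogether, $e$ is an exception with probability at most $3/G=3\eps^2$.
\end{proof}

Next we record some properties of the plans. In particular, they show that Lemma~\ref{lem:reach} is applicable in Step (C3).

\begin{lemma}\label{lem:book}
Suppose that the levels before $j$ have succeeded.
\begin{enumerate}[label=(\alph*)]
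\item Throughout level $j$, all margins are at least $\eps$ and all heights are at most $4V$. In panels to which (S3) has not been applied, all widths are at most $4V$.
\item At the start of level $j$, there is no gap inside a band, and no gap inside a segment that this level changes.
\item If level $j$ succeeds, it moves every element by $\bigO(\lambda_j^{15})$.
\item At the start of level $j$, no element of a type $(j,g)$ is active.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over all levels, a horizontal margin loses at most $2\eps$ in (C1) and $4\eps$ in (S1).
In (S3), the total added to an interval that is not bad has absolute value at most $\eps w/2+\eps^2w+V\eps^2w\le2\eps w$. So the margin loses at most another $2\eps$.

A vertical margin changes by at most $\eps$ through the shifts and by at most $\eps/2$ through its own bunch.
The remainders change it by at most $\ell_{j,G}/W_j\le\eps/J$ per level.

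Finally, a trade at most doubles $u_e$ and $v_e$, and $z_e<V+1$. This gives the upper bounds.

(b) An earlier level $j'$ creates vertical gaps only between its bands.
It creates horizontal gaps only between its $W_{j'}$-intervals, or in panels that are never changed again.
The lengths $\lambda_{j'}^3$ and $W_{j'}$ are multiples of $\lambda_j^{15}$.

(c) Every element stays in the old extents of its band and, if that is changed, of its segment. By (a) and (b), these extents have length $\bigO(\lambda_j^{15})$.

(d) An active element is not an exception, so at least $V/\Delta$ earlier levels were suitable for it.
Each of them increased $z_e$ by $\Delta$, so (C4) would have ended its activity.
\end{proof}

We now turn to the geometric core of the argument.

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
There are at least $\beta M$ pieces, and each $s$-interval of positions or values contains at most $1/\beta$ of them.
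Consecutive $s$-intervals start at least $\eps s$ apart.
Hence at most $D=17V^2/\beta$ pieces have their corner within vertical distance $8Vs$ of a given horizontal line.
The same holds with the two directions exchanged.

The elements of $A$ that share neither $s$-interval with a piece $p$ fall into four \emph{quadrants} of $p$, called NW, NE, SW and SE.
Let $n\ge s$, and take $A_1$ and $A_2$ of size $n$ from two different quadrants.
For $0\le d\le\eps\sqrt{\beta ns/8}$ we have $d\le n/2$, and the cost of the trade is at most $4Vd^2/n\le\beta\eps s/2$.
Up to a horizontal error bounded by the cost, the corner of $p$ moves as follows.
\begin{center}
\begin{tabular}{l|l|l}
kind & quadrants of $A_1,A_2$ & displacement\\\hline
horizontal & NW, NE or SW, SE & $(-ud,0)$\\
vertical & SW, NW or SE, NE & $(0,vd)$\\
first diagonal & SW, NE & $(-ud,vd)$\\
second diagonal & NW, SE & $(-ud,-vd)$
\end{tabular}
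\end{center}
As $d$ varies, these displacements trace a line segment, the \emph{track} of $p$.
Since $u,v\ge\eps^3$, the track meets at least $\rho\sqrt{n/s}$ tiles, where $\rho=\eps^5\sqrt{\beta/512}$.
Each of these tiles has property (a).

Choose integers $\nu_1\le\nu_2$, depending only on $V$, such that
\[
\rho\sqrt{\nu_1}\,\beta/8\ge KD\qquad\text{and}\qquad\rho\sqrt{\nu_2}\,\beta/8\ge K(2D+2\nu_1/\beta).
\]
Discard every piece that has fewer than $(\nu_1+\nu_2+1)s$ elements of $A$ strictly to its left, or fewer than this number strictly to its right.
Also discard the pieces in the lowest and in the highest $8V^2$ of the $s$-intervals of values of the box.
At most $(2\nu_1+2\nu_2+4+16V^2)/\beta$ pieces are discarded.
We choose $\Gamma$ so that this number is at most $\beta\Gamma/2$.
Then at least $\beta M/2$ pieces remain.

Call a quadrant \emph{rich} if it contains at least $\nu_1s$ elements.
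If a remaining piece has two adjacent rich quadrants, we give it a horizontal or vertical track with $n=\nu_1s$.
Otherwise, observe that its two left quadrants together contain at least $(\nu_1+\nu_2)s$ elements.
So exactly one of them is rich, and this one contains at least $\nu_2s$ elements.
The same holds on the right.
The two rich quadrants are then opposite, and we give the piece a diagonal track with $n=\nu_2s$.
At least $\beta M/8$ pieces receive tracks of the same kind. We keep only these.

If the kind is horizontal or vertical, each tile is met by at most $D$ tracks.
By the choice of $\nu_1$, the tracks meet at least $KM$ tiles.

Suppose that the kind is the first diagonal and that the tracks of $p$ and $q$ meet the same tile.
Both tracks have direction $(-u,v)$.
So either the corners of $p$ and $q$ differ by less than $8Vs$ in some coordinate, or $q$ lies to the NW or SE of $p$.
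For a fixed $p$, the first case covers at most $2D$ pieces $q$, including $p$ itself.
The second covers at most $2\nu_1/\beta$ pieces, because these two quadrants of $p$ are not rich.
By the choice of $\nu_2$, the tracks again meet at least $KM$ tiles.
The second diagonal is symmetric.

Let $S$ consist of $KM$ of these tiles.
A trade preserves the vertical extent of the box.
A remaining piece has at least $8V^2s$ values of the box below it and as many above it, each of height at least $\eps$.
So its corner stays at distance at least $8Vs$ from the bottom and from the top of the box.
The left end of the box does not move, and its width is always at most $4VMs$.
This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Consider a busy interval.
Its eligible elements lie in at most $W/(\alpha s)$ boxes of side $s$ and in at most $W/(\alpha Ms)$ boxes of side $Ms$.
First discard the eligible elements in $s$-boxes that contain fewer than $\beta s$ of them.
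Then discard those in $Ms$-boxes that contain fewer than $\beta Ms$ of the remaining ones.
Each round discards at most $\beta W/\alpha=\eps^{12}W$ elements, so at least $\eps^{11}W/2$ are left.
They form solid sets in at least $2\beta W/(Ms)$ boxes, which we call good.

Every $Ms$-interval of values contains at most $1/\beta$ good boxes.
Hence any $n$ good boxes occupy at least $\beta n$ such intervals.
By Hall's theorem, every busy interval with $n$ good boxes can be given $\lfloor\beta n\rfloor$ of them in such a way that all the chosen boxes have different intervals of values.
Here $\lfloor\beta n\rfloor\ge\beta^2W/(Ms)$, since $W/(Ms)\ge K\ge\beta^{-2}$.

Finally, keep only one chosen box in each $Ms$-interval of positions. This retains at least a fraction $\beta$ of them.
\end{proof}

For the next two proofs we use an idealization of the vertical shifts.
Each band starts at a multiple of $U$, so its shift affects it only through the letters that it meets.
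In the \emph{ideal model}, each band meets its own independent and uniformly random letters instead.
Consider a bounded random variable that is determined by the coins and by at most $N$ letters at fixed places within the bands.
By Lemma~\ref{lem:letters} and the independence of the shifts, its true and its ideal expectation differ by $o(1)$.

This applies to the letters met by at most $W/\lambda$ intervals of values, each within a band, that contain at most $2W$ values in total.
Indeed, there are at most $8VW/U+2W/\lambda\le N$ such letters.

\begin{proof}[Proof of Lemma~\ref{lem:catch}]
The gap before the interval is at most $8VsL\le\eps W/(2J)$.
If the interval is not busy, its widths grow by at most $\eps^{11}\Delta W=\eps^2W/J$, by \eqref{eq:const}.

Suppose that it is busy.
Step (C1) adds at most $\Delta W$, and (C2) adds nothing.
Each trade performed in (C3) costs at most $\beta\eps s/2$.
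It catches at least $\beta s$ elements with $z_e\ge\eps$, so it saves at least $\beta\eps s/2$ in total.

The interval starts at a multiple of the horizontal period $8VsL$ of the marked tiles.
Its outcome therefore depends only on the letters met by its selected boxes, and we may pass to the ideal model at an error of $o(W)$.

By Lemma~\ref{lem:reach}(b), different selected boxes inspect disjoint rows of tiles.
So when we arrive at a box, the residues $\theta$ of its rows are independent and uniform, whatever has happened before.
Also by Lemma~\ref{lem:reach}(b), two tiles of $S$ in the same row are distinct modulo $L$.
If these rows contain $k_1,k_2,\dots$ tiles of $S$, then some tile of $S$ is marked with probability
\[
1-\prod_i\Bigl(1-\frac{k_i}{L}\Bigr)\ge1-e^{-KM/L}\ge\frac{KM}{2L},
\]
where we used $KM\le L$.
Hence the expected saving is at least
\[
\frac{\beta^3W}{Ms}\cdot\frac{KM}{2L}\cdot\frac{\beta\eps s}{2}=\Delta W.
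\]
So the widths of a busy interval grow by at most $o(W)$ in expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signing}]
Fix a type $(j,g)$. In this proof, $\xi_e$ denotes the natural sign.
Step (S2) preserves the extents of the $W$-intervals of values.
By induction over $g$, everything it does in such an interval is determined by the letters that this interval meets and by the coins of its elements.
Moreover, the height $Y(e)$ at which $\xi_e$ is read depends only on the shifts and on the coins and sequences of the types $(j,g')$ with $g'>g$.

Let $e$ and $e'$ be waiting elements of type $(j,g)$.
If they lie in different $\ell$-intervals of positions, their coins give $\E\,\xi_e\xi_{e'}=0$.
Suppose next that their values differ by at least $\ell$.
Then their heights $Y(e)$ and $Y(e')$ differ by at least $\eps\ell=h$, so they read different entries of $\sigma_{j,g}$.
In the ideal model we get $\E\,\xi_e\xi_{e'}=0$, and hence $\E\,\xi_e\xi_{e'}=o(1)$ in the true one.

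For a fixed $e$, all other waiting elements $e'$ of this type lie in three $\ell$-boxes.
Waiting elements are not heavy at scale $\ell$, so there are at most $3\alpha\ell$ of them.
For any fixed set $I$ of at most $w$ waiting elements of this type and any fixed $c_e\in\{-1,0,1\}$, Chebyshev's inequality now gives
\[
\Pr\Bigl(\Bigl|\sum_{e\in I}c_e\xi_e\Bigr|>\eps w\Bigr)\le\frac{3\alpha\ell w+o(w^2)}{\eps^2w^2}\le49\eps^6.
\]

In particular, each element is repaired with probability at most $49\eps^6$.
By Markov's inequality, a $w$-interval of positions is bad with probability at most $49\eps^4+49\eps^6\le50\eps^4$.
An $\ell$-interval therefore grows in expectation by at most
\[
2h+50\eps^4\cdot\frac{\ell}{w}\cdot2h=2\eps\ell+1600\eps^3\ell\le3\eps\ell.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:success}
If the levels before $j$ have succeeded, then level $j$ succeeds with probability $1-o(1)$.
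\end{proposition}

\begin{proof}
Fix a segment that the level changes.
At a catching level, the decrease of the margins frees $2\eps/J$ per position, and the expected growth is at most $\eps/J$ per position.
At a signing level the two numbers are $4\eps$ and $3\eps$.
In Lemmas~\ref{lem:catch} and~\ref{lem:signing}, we estimated the gaps used for alignment by their largest possible size.
It thus suffices to show that the remaining growth $Z$ of the segment is unlikely to exceed its expectation by $\eps\lambda^{15}/J$.

The variable $Z$ is a function of the independent shifts and coins.
It is a sum of one term per $W$-interval of positions, and each term has size $\bigO(\lambda)$.
A term depends only on the shifts of the bands of its elements, and on the coins of elements that share a $W$-interval of values with one of its elements.
Hence $Z$ depends on $\bigO(\lambda^{16})$ variables.
A shift affects at most $\lambda^3$ terms and a coin affects $\bigO(\lambda^2)$ terms.
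So changing one variable changes $Z$ by $\bigO(\lambda^4)$.

By Theorem~\ref{thm:mcd}, the segment becomes too long with probability $\exp(-\Omega(\lambda^{30-16-8}))=o(1/k)$.
There are fewer than $k$ segments.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By Lemma~\ref{lem:book}(d) and Step (S2), every element of the final plan is signed, caught or assisted.

We first choose the missing signs.
Form a matrix whose columns correspond to the unsigned elements.
It has a row with entries $a_e$ for each $2V$-interval of positions and a row with entries $b_e$ for each $2V$-interval of values.
Its columns have $\ell_1$-norm at most $2$.
By Theorem~\ref{thm:bf}, there are signs for which every row sum has absolute value at most $4$.
These signs add at most $2$ to $\sum(1+a_e\xi_e)/2$ in each $2V$-interval of positions, and the margins of that interval add up to at least $2$.
Together with \eqref{eq:breaks}, this shows that every interval $I$ of positions satisfies
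\begin{equation}\label{eq:fit}
\#\{\text{column breaks in }I\}+V\cdot\#\{\text{column-assisted elements in }I\}\le\sum_{e\in I}\operatorname{width}(e)+\bigO(1).
\end{equation}

We now define $C$ from left to right.
Let $C(e)$ be the smallest integer that is at least $X(e)$, is at least the column of the left neighbour of $e$, exceeds that column if the two form a column break, and is divisible by $V$ if $e$ is column-assisted.
Let $f$ be the last element, up to and including $e$, for which $X(f)$ is the largest of these lower bounds.
Applying \eqref{eq:fit} to the interval from $f$ to $e$ gives $X(e)\le C(e)\le X(e)+\bigO(1)$.
We define $R$ in the same way and obtain $Y(e)\le R(e)\le Y(e)+\bigO(1)$.

No level enlarges the extents of the initial plan.
So the cell $(C(e),R(e))$ lies in the text, and in the panel of $e$.
It remains to check that this cell contains a point with sign $\xi_e$.
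By Lemma~\ref{lem:book}(c), the levels after $j$ and the rounding together move an element by $o(\lambda_j)$.

\begin{itemize}
\item If $e$ is assisted, its cell is double by (D1).

\item Suppose that $e$ was caught at level $j$.
After the trade, the corner of its piece was within distance $s$ of a marked tile, and $e$ was within $4Vs$ of that corner in each coordinate.
The later trades of this level happen further to the right and in other intervals of values, so they do not move $e$.
Since tiles have side $8Vs$, the final cell of $e$ is double by (D3).

\item Suppose that $e$ has type $(j,g)$ and is signed but not assisted.
Then it has its natural sign, and its $w$-interval is not bad.
Step (S3) moves it by at most $w$ modulo $2h$.
The round $g'$ of (S2) moves it vertically by at most $2w\Gamma^{g'-g}$, so the rounds $g'\le g$ move it by at most $4w=\eps h/4$ in total.
Thus its final cell is, modulo $2h$ in the horizontal direction, within distance $\eps h$ of the location at which its sign was read.
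Either \eqref{eq:sign} has the same value at both places, or the cell is double by (D2).\qedhere
\end{itemize}
\end{proof}

\subsection{Length}\label{sub:length}

\begin{proposition}\label{prop:length}
The text $T$ has length at most $(1+8\eps)(1+\eps)(\frac12+13\eps)(\frac12+15\eps)k^2+o(k^2)$.
\end{proposition}

\begin{proof}
Since $B+JG=(1+\eps)B$, the grid has $(1+\eps)(\frac12+13\eps)(\frac12+15\eps)k^2+o(k^2)$ cells.
Up to $o(1)$, rule (D1) applies to a fraction of at most $2\eps$ of them and rule (D2) to a fraction of at most $4\eps$.
For each of the $JG$ scales, every row of tiles has one marked tile in $L$.
By \eqref{eq:const}, rule (D3) therefore applies to a fraction of at most $9JG/L+o(1)\le\eps+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps$, let $k$ be large, and let $P$ be any pattern of length $k$.
By Proposition~\ref{prop:success}, there is an outcome of the random choices for which all $J$ levels succeed.
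By Lemmas~\ref{lem:round} and~\ref{lem:local}, the text $T$ contains $P$.
Hence $T$ is a $k$-superpattern.
Since $\eps$ can be arbitrarily small, Proposition~\ref{prop:length} gives $\limsup_{k\to\infty}\spl(k)/k^2\le1/4$.
\end{proof}

\section{Research directions}\label{sec:future}

Theorem~\ref{thm:main} leaves a gap between $1/4$ and the lower bound of Chroman, Kwan and Singhal.
We do not know whether $1/4$ is optimal, or whether $\spl(k)/k^2$ converges.
Our procedure only makes the signs cancel.
One could try to choose the matching function so that fewer than half of all neighbouring pairs are breaks.
For the identity this cannot be done in both directions at once, but the identity is heavy at all scales and can be moved to a sparse part of the text.

The error term in Theorem~\ref{thm:main} tends to zero very slowly, because the number of levels is huge in terms of $1/\eps$.
It would be interesting to have an explicit construction with a reasonable error term.

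Finally, trades use very little about permutations beyond the presence of two independent orders.
They may therefore be useful for other universal objects built from several linear orders.

\end{document}
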